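\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}

\title{The Analytic Structure of Critical Sobolev Mapping Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maps of critical Sobolev class $H^{d/2}$ from a closed $d$-manifold to a compact Lie group, or to one of its homogeneous spaces, form a real analytic Hilbert manifold, and that in the group case all right translations are analytic.
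It follows that the completion of the based loop group in its K\"ahler metric is a complex Hilbert manifold, and that the Dirichlet energy is an analytic function on the space of all finite energy maps from a surface to such a target.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $d \ge 1$ and let $N$ be a closed manifold.
For $r > d/2$ the Sobolev maps $H^r(M,N)$ form a Hilbert manifold.
At $r = d/2$ two maps can be close without being uniformly close, and the usual charts break down.
Yet this is the exponent selected by the K\"ahler metric on a loop group ($d=1$), by the Dirichlet energy on a surface ($d=2$), and by the gauge group of Yang--Mills theory ($d=4$).
When $N$ is a compact Lie group, Larrain-Hubach and Pickrell \cite{LP} conjecture that $H^{d/2}(M,N)$ is at least a topological Hilbert manifold.
A useful differentiable structure has been thought unlikely to exist \cite{BP,Gr,LP}.
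In this paper we shall prove the conjecture and construct such a structure.

\begin{theorem}
\label{th:main}
Let $G$ be a compact Lie group and $N = G/K$ a homogeneous space of positive dimension.
Then $H^{d/2}(M,N)$, with its Sobolev topology, is a real analytic Hilbert manifold with the following properties.
\begin{enumerate}
\item The inclusion of $C^\infty(M,N)$ is smooth, and its derivative identifies the tangent space at a smooth map $v$ with $H^{d/2}(v^*TN)$.
\item Every diffeomorphism of $M$ acts analytically.
\item If $K$ is trivial, every right translation of the group $H^{d/2}(M,G)$ is analytic.
\end{enumerate}
\end{theorem}

The last part says that $\cG = H^{d/2}(M,G)$ is a \emph{half-Lie group} in the sense of \cite{MN,BHM}, like a group of Sobolev diffeomorphisms.
It cannot be a Lie group when $\g$ is non-abelian, because $H^{d/2}(M,\g)$ is not closed under the bracket.
That is the reason usually given for the absence of an invariant smooth structure, but it does not exclude invariance on one side.

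The structure on $\cG$ is visible in a familiar linear space.
For $d \ge 2$ let $\cH = H^{d/2-1}(T^*M \otimes \g)$ be the space of connections.
For $d=1$ embed $G$ in $U(k)$, let $\cH$ be the space of self-adjoint Hilbert--Schmidt operators on $L^2(S^1,\C^k)$, and let $p_+$ be the projection onto the Hardy space $H_+$.
Define $\kappa \colon \cG \to \cH$ by
\[
 \kappa(u) = u^{-1} du \quad (d \ge 2), \qquad \kappa(u) = u^{-1} p_+ u - p_+ \quad (d = 1).
\]

\begin{theorem}
\label{th:orbit}
The set $\cO = \kappa(\cG)$ is a closed analytic submanifold of $\cH$, and $\kappa \colon \cG \to \cO$ is an analytic submersion whose fibres are the cosets $Gu$.
\end{theorem}

So the analytic structure on $G \backslash \cG$ is independent of the choices made in constructing it.
In dimensions one and two $\cG$ acts on $\cH$ by affine isometries and we obtain the following.

\begin{corollary}
\label{cor:kahler}
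For $d \le 2$, $G \backslash \cG$ is a complete homogeneous Riemannian Hilbert manifold, and it is the metric completion of $G \backslash C^\infty(M,G)$.
For $d = 1$ it is a closed complex submanifold of the restricted Grassmannian.
In particular, the completion of the based loop group $\Omega G$ in its $H^{1/2}$ K\"ahler metric is a K\"ahler Hilbert manifold.
\end{corollary}

Distances and completions are understood component by component.
Our last result applies, for instance, to maps into spheres and Grassmannians.

\begin{corollary}
\label{cor:energy}
Let $M$ be a closed Riemannian surface and give $N = G/K$ an invariant metric.
The Dirichlet energy is an analytic function on $H^1(M,N)$.
Its critical points are the smooth harmonic maps, and its Hessian at each of them is Fredholm.
\end{corollary}

\medskip

The argument has three parts.

The first, in section~\ref{sec:linear}, is linear.
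A function in $H^{d/2}$ is the limit of a sequence of regular functions, one for each dyadic scale, whose increments are square summable in suitable norms.
Two such sequences have the same limit exactly when their difference is square summable.
The gain is that the square summable sequences form a Banach algebra, although $H^{d/2}$ does not.

In the second, section~\ref{sec:homog}, sums of increments become ordered products.
The freedom in the choice of sequence becomes a gauge symmetry along the axis of scales, which acts analytically on the increments.
A slice for this action is a chart.

The third, section~\ref{sec:group}, treats the group $\cG$ and the map $\kappa$.
The corollaries are deduced in section~\ref{sec:low}.

\medskip

The charts can be written down.
Let $f = f_0 + f_1 + \dotsb$ be a Littlewood--Paley decomposition of $f \in H^{d/2}(M,\g)$.
Then
\[
 f \mapsto e^{f_0} e^{f_1} e^{f_2} \dotsm
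\]
is a homeomorphism from a neighbourhood of $0$ onto a neighbourhood of $1$ in $\cG$, and its right translates form an analytic atlas.

\subsection{History and Attributions}

Freed \cite{Fr} computed the curvature of the $H^{1/2}$ metric on $\Omega G$, and Larrain-Hubach and Pickrell \cite{LP} studied the $H^1$ metric over a surface.
Both work with maps smoother than the metric, on which it is incomplete.
The closest earlier result is that of Basor and Pickrell \cite{BP}, who use root subgroup factorisation to show that $H^{1/2}(S^1,SU(2))$ is a topological Hilbert manifold.
They ask the same question for spheres of every dimension and all compact groups.
They also ask it for VMO maps, which we do not consider.
Gross \cite{Gr} treats the critical gauge group in dimension three as a topological group, and judges a useful differentiable structure on it ``highly unlikely''.
The customary remedies are to strengthen the norm, as Feehan \cite{Fe} does, or to perturb the functional, as Sacks and Uhlenbeck \cite{SaU} do.
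Corollary~\ref{cor:kahler} is the counterpart for loop groups of the theorem of Takhtajan and Teo \cite{TT} on the Weil--Petersson completion of $\mathrm{Diff}(S^1)/PSU(1,1)$.

Several of our tools have appeared elsewhere.
That a critical map can be smoothed and then projected to the target is due to Schoen and Uhlenbeck \cite{ScU}; see also \cite{BN}.
Dyadic increments were used by Bourgain, Brezis, and Mironescu \cite{BBM} to lift circle-valued maps, and in \cite{UR} to represent manifold-valued data.
Ordered products over dyadic frequencies occur as gauges in Tao's work on wave maps \cite{Tao}.
Section~\ref{sec:linear} is standard Littlewood--Paley theory, arranged in the manner of the description of Besov spaces as $\ell^p$ cohomology by Bourdon and Pajot \cite{BoP}.

\subsection{Notation}

Put $s = d/2$ and fix an integer $m > s+1$.
Choose a metric on $M$, let $\Lambda = (1 + \Delta)^{1/2}$, and let $\|w\|_{H^r} = \|\Lambda^r w\|_{L^2}$.
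A map between Banach spaces is \emph{analytic} if it locally extends to a holomorphic map of the complexifications.

By the Mostow--Palais theorem we may take $G$ to be a closed subgroup of $O(\nu)$ and $N$ to be an orbit in $\R^\nu$.
Then $H^s(M,N)$ is the set of maps in $H^s(M,\R^\nu)$ with values in $N$ almost everywhere.
The case $N = G$ is the orbit of the identity matrix under left multiplication.
The pointwise size of a matrix is its operator norm.

For $x \in N$ let $Q(x)$ be the projection of $\g$ onto $\{X : Xx = 0\}$, orthogonal for the trace form, and let $P(x) = 1 - Q(x)$.
Thus $Q(gx) = \Ad_g Q(x) \Ad_g^{-1}$.
For nearby $x,y \in N$ let $L(x,y)$ be the unique small element of $P(x)\g$ with $e^{L(x,y)} x = y$.
Let $\pi$ be the nearest point projection onto $N$ from a neighbourhood.
After shrinking their domains, we extend $Q$, $L$, and $\pi$ to smooth functions on the ambient Euclidean spaces.

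\section{The Linear Case}
\label{sec:linear}

The purpose of this section is to present $H^s$ as a quotient of a Banach algebra of sequences, with estimates that do not depend on the scale at which the sequences start.

\subsection{Norms at a Scale}

For $\mu \ge 1$ and a vector-valued or matrix-valued function $w \in H^m$ put
\[
 \|w\|_\mu = \mu^s \|w\|_{L^2} + \mu^{s-m} \|w\|_{H^m}, \qquad
 |w|_\mu = \|w\|_\infty + \mu^{s-m} \|w\|_{H^m}.
\]
The second norm decreases as $\mu$ increases.

\begin{lemma}
\label{lem:norms}
The following hold with constants independent of $\mu$.
\begin{enumerate}
\item[(a)] $|w|_\mu + \mu^{-1}\|dw\|_\infty + \mu^{s-r}\|w\|_{H^r} \le C \|w\|_\mu$ for $0 \le r \le m$.
\item[(b)] $|vw|_\mu \le C |v|_\mu |w|_\mu$ and $\|vw\|_\mu \le C |v|_\mu \|w\|_\mu$, likewise for $wv$, and
\[
 \|w_1 \dotsm w_n\|_\mu \le C^n \sum_i \|w_i\|_\mu \prod_{l \ne i} \|w_l\|_\infty .
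\]
\item[(c)] If $F$ is smooth then $|F(w)|_\mu \le C$ and $\|F(w) - F(w')\|_\mu \le C \|w - w'\|_\mu$, where $C$ depends on $F$ and on a bound for $|w|_\mu$ and $|w'|_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) consists of Gagliardo--Nirenberg inequalities; the powers of $\mu$ balance because $s = d/2$.
Part (b) and the first half of (c) follow from (a) and the Moser inequalities \cite[Ch.~13, \S3]{Tay}
\begin{equation}
\label{eq:moser}
\begin{aligned}
 \|vw\|_{H^m} &\le C \big( \|v\|_\infty \|w\|_{H^m} + \|w\|_\infty \|v\|_{H^m} \big), \\
 \|F(w)\|_{H^m} &\le C(F,\|w\|_\infty) \big(1 + \|w\|_{H^m}\big).
\end{aligned}
\end{equation}
For the second half of (c), write $F(w) - F(w') = \int_0^1 F'(w' + t(w-w'))\,dt \cdot (w - w')$.
\end{proof}

\subsection{Resolutions}

\begin{defn}
Let $\lambda \ge 1$ and $\mu_j = 2^j \lambda$.
For a sequence $a = (a_j)_{j \ge 0}$ in $H^m$ put
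\[
 \|a\|_{q,\lambda} = \Big( \sum_j \|a_j\|_{\mu_j}^q \Big)^{1/q}, \qquad
 |a|_\lambda = \sup_j |a_j|_{\mu_j}, \qquad
 \|a\|_\infty = \sup_j \|a_j\|_\infty .
\]
Let $\ell^1$, $\ell^2$, and $\cB$ be the Banach spaces defined by $\|\cdot\|_{1,\lambda}$, $\|\cdot\|_{2,\lambda}$, and $|\cdot|_\lambda$.
\end{defn}

These spaces do not depend on $\lambda$, though their norms do.
Constants will be independent of $\lambda$ unless $\lambda$ has been fixed.
By Lemma~\ref{lem:norms}, $\ell^1 \subset \ell^2 \subset \cB$, the matrix-valued sequences in $\cB$ form an algebra acting on $\ell^1$ and $\ell^2$, and $\ell^2 \cdot \ell^2 \subset \ell^1$.
We shall often use the following form of dominated convergence.
A map into $\ell^2$ is continuous if each of its terms is continuous and, for $j \ge 1$, the norm of its $j$th term is at most a constant times that of some continuous map into $\ell^2$.

Write $a^-$ for the shifted sequence, $a^-_j = a_{j-1}$.
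Here $a_{-1} = 0$, except that for a group-valued sequence the term of index $-1$ is the identity.
Put $\delta a = a - a^-$.
Let $S_j$ be the spectral projection of $\Lambda$ for the interval $[0,\mu_j]$, let $S_{-1} = 0$, and let $(Df)_j = (S_j - S_{j-1})f$.
By orthogonality,
\[
 \|f\|_{(\lambda)} := \|Df\|_{2,\lambda}
\]
is comparable to $\lambda^s \|f\|_{L^2} + \|f\|_{H^s}$.

\begin{proposition}
\label{prop:linear}
For $a \in \ell^2$ the series $\Sigma a = \sum_j a_j$ converges in $H^s$.
If we put $(Ra)_j = a_0 + \dotsb + a_j - S_j \Sigma a$ then
\[
 a = D\Sigma a + \delta R a, \qquad \|\Sigma a\|_{(\lambda)} + \|Ra\|_{2,\lambda} \le C \|a\|_{2,\lambda}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon_j = \|a_j\|_{\mu_j}$.
The series converges in $L^2$ because $\|a_j\|_{L^2} \le \mu_j^{-s}\epsilon_j$.
We have
\[
 (Ra)_j = \sum_{i \le j} (1 - S_j) a_i - \sum_{i > j} S_j a_i .
\]
Since $\|(1-S_j)w\|_{\mu_j} \le 2\mu_j^{s-m}\|w\|_{H^m}$ and $\|S_j w\|_{\mu_j} \le 2\mu_j^s \|w\|_{L^2}$,
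\[
 \|(Ra)_j\|_{\mu_j} \le 2 \sum_{i \le j} 2^{-(m-s)(j-i)} \epsilon_i + 2 \sum_{i > j} 2^{-s(i-j)} \epsilon_i .
\]
Young's inequality bounds $Ra$.
The identity is immediate from the definitions, and it bounds $D\Sigma a$.
Applying this bound to the tails of $a$ gives convergence in $H^s$.
\end{proof}

Call a sequence $x$ a \emph{resolution} of $f$ if $\delta x \in \ell^2$ and $x_j \to f$ in $L^2$.
If $x$ and $x'$ are resolutions of the same function then $x - x' = R\delta(x - x')$.
Hence $x - x' \in \ell^2$ and
\begin{equation}
\label{eq:two}
 \|x - x'\|_{2,\lambda} \le C \|\delta(x - x')\|_{2,\lambda}.
\end{equation}

\section{The Homogeneous Case}
\label{sec:homog}

In this section we build the atlas and prove the first two parts of Theorem~\ref{th:main}.
We write $\ell^2(\g)$ for the $\g$-valued sequences in $\ell^2$.

\subsection{Ordered Products}

For $a \in \ell^2(\g)$ let $U(a)$ be the sequence $U_j(a) = e^{a_0} e^{a_1} \dotsm e^{a_j}$.

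\begin{lemma}
\label{lem:prod}
We have $|U(a)|_\lambda \le C$ and $\|U_j(a) - U_{j-1}(a)\|_{\mu_j} \le C \|a_j\|_{\mu_j}$, where $C$ depends only on a bound for $\|a\|_{2,\lambda}$.
Consequently $U(a)$ is a resolution of a map $U_\infty(a) \in H^s(M,G)$, which depends continuously on $a$.
\end{lemma}

\begin{proof}
Let $\epsilon_j = \|a_j\|_{\mu_j}$ and $n_j = \mu_j^{s-m}\|U_j\|_{H^m}$.
We have $U_j - U_{j-1} = U_{j-1}(e^{a_j} - 1)$ and $\|e^{a_j} - 1\|_{\mu_j} \le C\epsilon_j$.
As $\|U_{j-1}\|_\infty = 1$ and $2^{s-m} \le \frac12$, \eqref{eq:moser} gives
\[
 n_j \le \tfrac12 (1 + C\epsilon_j) n_{j-1} + C\epsilon_j .
\]
By the Cauchy--Schwarz inequality a product of $l$ consecutive factors $\frac12(1 + C\epsilon_j)$ is at most $2^{-l} e^{C\sqrt l}$, which is summable in $l$.
So $n_j$ is bounded.
The second estimate follows from Lemma~\ref{lem:norms}(b), and the last sentence from Proposition~\ref{prop:linear} and dominated convergence.
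\end{proof}

Inversion in $G$ is transposition, so $U(a)^{-1}$ has the same bound in $\cB$.

\begin{defn}
For $v \in C^\infty(M,N)$ let $\cA_v$ be the Banach space of those $a \in \ell^2(\g)$ for which
\[
 \|a\|_{v,\lambda} = \|a\|_{2,\lambda} + \|Q(v)a\|_{1,\lambda}
\]
is finite.
Define $\Pi_v \colon \cA_v \to H^s(M,N)$ by $\Pi_v(a) = U_\infty(a) v$.
The pair $(v,\lambda)$ is \emph{adapted} if $\lambda^{s-m}\|v\|_{H^m} \le 1$.
\end{defn}

We abbreviate $P(v)$ and $Q(v)$ to $P$ and $Q$, so that $\cA_v = P\ell^2 \oplus Q\ell^1$.
Every $v$ is adapted to all large $\lambda$.
For adapted pairs, $P$ and $Q$ are uniformly bounded on $\ell^1$ and $\ell^2$ by Lemma~\ref{lem:norms}.

Define $a * b = \log(e^a e^b)$ term by term, using the Baker--Campbell--Hausdorff series.
The absolute values of its coefficients in degree $n$ have sum at most $C^n$.
If $\|a\|_\infty, \|b\|_\infty < \rho$ then, by Lemma~\ref{lem:norms}(b), a monomial of degree $n \ge 2$ in $a$ and $b$ has $\ell^1$ norm at most $nC^n\rho^{n-2}(\|a\|_{2,\lambda} + \|b\|_{2,\lambda})^2$.
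We can therefore fix $\rho > 0$ so that, on this range, $a * b - a - b$ is an analytic function with values in $\ell^1$ and
\begin{equation}
\label{eq:bch}
 \|a * b - a - b\|_{1,\lambda} \le C \big(\|a\|_{2,\lambda} + \|b\|_{2,\lambda}\big)^2, \qquad
 \|a * b\|_\infty \le 2\|a\|_\infty + 2\|b\|_\infty .
\end{equation}
The same holds after complexification.
In particular $*$ is an analytic local operation on each $\cA_v$.
Put $\cA_v^\circ = \{a \in \cA_v : \|a\|_\infty < \rho/4\}$.

\subsection{The Slice}

Let $(v,\lambda)$ be adapted.
The model space is
\[
 H_v = \{ f \in H^s(M,\g) : Qf = 0 \},
\]
with the norm $\|\cdot\|_{(\lambda)}$.
The map $f \mapsto fv$ identifies it with $H^s(v^*TN)$.
For $f \in H_v$ put
\[
 \Exp_{v,\lambda}(f) = \Pi_v(PDf).
\]
For small $f \in H_v$ and $\xi \in \cA_v$, write $c = P\xi$, $b = Q\xi$, and $k = U(b)$, and define
\[
 \Theta(f,\xi) = \Big( \Ad_{k^-}^{-1} \big( (-c^-) * PDf * c \big) \Big) * b .
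\]
This is the gauge transform of $PDf$ by $h_j = e^{c_j} k_j$.
That is, $e^{\Theta_j} = h_{j-1}^{-1} e^{(PDf)_j} h_j$, and so $U(\Theta(f,\xi)) = U(PDf)\,h$.
Since $k_j v = v$ and $c_j \to 0$ uniformly,
\begin{equation}
\label{eq:gauge}
 \Pi_v(\Theta(f,\xi)) = \Exp_{v,\lambda}(f).
\end{equation}

\begin{proposition}
\label{prop:slice}
There are constants $r, r', C > 0$, the same for all adapted pairs, such that $\Theta$ is an analytic diffeomorphism from $\{\|f\|_{(\lambda)} < r,\ \|\xi\|_{v,\lambda} < r\}$ onto an open subset of $\cA_v$ containing the ball of radius $r'$ about $0$.
On this domain $\|f\|_{(\lambda)} \le C\|\Theta(f,\xi)\|_{v,\lambda}$.
\end{proposition}

\begin{proof}
Complexify.
For $i \le j$ we have $|b_i|_{\mu_j} \le C\|b_i\|_{\mu_i}$.
Hence $b \mapsto k^{\pm1}$ is a holomorphic map $\ell^1 \to \cB$, bounded by $C\exp(C\|b\|_{1,\lambda})$.
The operators $\Ad_{k_j}$ commute with $Q$ because each $\operatorname{ad} b_i$ does.
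So $\Ad_{k^-}^{-1}$ is a bounded operator on $\cA_v$ which depends holomorphically on $b$.
With \eqref{eq:bch}, this shows that $\Theta$ is holomorphic and bounded on a ball, with radius and bound independent of $(v,\lambda)$.

The derivative of $\Theta$ at the origin is
\[
 (f,\xi) \mapsto PDf + \delta c + b .
\]
It is injective: if this expression vanishes then applying $Q$ gives $b = 0$, applying $\Sigma$ gives $f = 0$, and then $c = 0$.
Given $a \in \cA_v$, put
\begin{equation}
\label{eq:inverse}
 f = \Sigma Pa, \qquad c = R(Pa - PDf), \qquad b = Qa .
\end{equation}
As $\Sigma(Pa - PDf) = f - Pf = 0$, the terms of $c$ are the partial sums of $Pa - PDf$.
Thus $Qc = 0$ and $PDf + \delta c + b = a$.
By Proposition~\ref{prop:linear}, the inverse \eqref{eq:inverse} is bounded independently of $(v,\lambda)$.
The Cauchy estimates bound the second derivative of $\Theta$, so the inverse function theorem applies with uniform constants.
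\end{proof}

\subsection{The Atlas}

Three lemmas are needed.
The first shows that the charts are injective, the second compares them, and the third shows that they cover.

\begin{lemma}
\label{lem:inj}
There is $r_0 \in (0,r)$ such that, for every adapted pair, $\Exp_{v,\lambda}$ is injective on $B_{v,\lambda} = \{f \in H_v : \|f\|_{(\lambda)} < r_0\}$ and $\|PDf\|_\infty < \rho/16$ there.
\end{lemma}

\begin{proof}
The second condition holds for all small $r_0$.
Suppose that $f, f' \in B_{v,\lambda}$ have the same image.
Put $a = PDf$, $a' = PDf'$, and $h = U(a)^{-1}U(a')$.
The sequences $U(a)v$ and $U(a')v$ are resolutions of the same map.
By \eqref{eq:two} and Lemma~\ref{lem:prod},
\[
 \|hv - v\|_{2,\lambda} \le C \|U(a')v - U(a)v\|_{2,\lambda} \le C r_0 .
\]
For small $r_0$ we may put $c_j = L(v, h_j v)$ and $k_j = e^{-c_j}h_j$.
Then $Qc = 0$, $\|c\|_{2,\lambda} \le Cr_0$, $|k|_\lambda \le C$, and $k_j v = v$.
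In particular $\Ad_{k^-}^{-1}$ commutes with $Q$ and is uniformly bounded on $\cA_v$.

Let $z = (-c^-) * a * c$.
From $e^{a_j'} = h_{j-1}^{-1}e^{a_j}h_j = k_{j-1}^{-1}e^{z_j}k_j$ we get
\[
 k_{j-1}^{-1}k_j = e^{b_j}, \qquad \text{where } b = \big({-\Ad_{k^-}^{-1}z}\big) * a' .
\]
By \eqref{eq:bch}, $\|b\|_{v,\lambda} \le Cr_0$.
Since $b_j$ is uniformly small and $e^{b_j}v = v$, we have $b_j v = 0$.
Thus $b = Qb$ and $k = U(b)$, so that $\Theta(f, c+b) = a' = \Theta(f',0)$.
For small $r_0$, Proposition~\ref{prop:slice} gives $f = f'$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $v' \in C^\infty(M,N)$ and $a^0 \in \cA_{v'}^\circ$.
Suppose that $\Pi_{v'}(a^0) = \Exp_{v,\lambda}(f^0)$ with $f^0 \in B_{v,\lambda}$.
Then there is an analytic map $T$ from a neighbourhood of $a^0$ to $B_{v,\lambda}$ such that $T(a^0) = f^0$ and $\Exp_{v,\lambda} \circ T = \Pi_{v'}$.
\end{lemma}

\begin{proof}
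Put $a^1 = P(v)Df^0$ and $h = U(a^0)^{-1}U(a^1) \in \cB$.
By \eqref{eq:two}, $hv - v' \in \ell^2$, and hence $h^- v - v' \in \ell^2$.
So $Q(h^-v) - Q(v') \in \ell^2$.
The identity
\[
 Q(v) \Ad_{h^-}^{-1} a = \Ad_{h^-}^{-1} \Big( Q(v')a + \big(Q(h^-v) - Q(v')\big)a \Big)
\]
and the inclusion $\ell^2 \cdot \ell^2 \subset \ell^1$ show that $\Ad_{h^-}^{-1}$ is a bounded linear map $\cA_{v'} \to \cA_v$.
Therefore
\[
 \tilde a = \Big( \Ad_{h^-}^{-1} \big( a * (-a^0) \big) \Big) * a^1 \in \cA_v
\]
depends analytically on $a$ near $a^0$, and equals $a^1 = \Theta(f^0,0)$ at $a^0$.
Since $h_j = e^{-a^0_j}h_{j-1}e^{a^1_j}$, we have $e^{\tilde a_j} = h_{j-1}^{-1}e^{a_j}h_j$.
Hence $U(\tilde a) = U(a)h$.
As $h_j v \to v'$ in $L^2$, it follows that $\Pi_v(\tilde a) = \Pi_{v'}(a)$.
By \eqref{eq:gauge} we may take $T(a)$ to be the first component of $\Theta^{-1}(\tilde a)$.
\end{proof}

\begin{lemma}
\label{lem:section}
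Let $u \in H^s(M,N)$ and $\eta > 0$.
There are an adapted pair $(v,\lambda)$ and a continuous map $\sigma$ from a neighbourhood of $u$ to $\{a \in \cA_v : \|a\|_{v,\lambda} < \eta\}$ such that $\Pi_v \circ \sigma$ is the identity.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\|u\|_{H^s}$.
For $u' \in H^s(M,\R^\nu)$ put $w_j = S_j u'$ and
\[
 \tau_\lambda(u')^2 = \sum_{j \ge 0} \Big( \mu_j^{2s}\|u' - w_j\|_{L^2}^2 + \mu_j^{2(s-m)}\|w_j\|_{H^m}^2 \Big).
\]
This quadratic form is diagonal in the eigenfunctions of $\Lambda$.
Its weight at the eigenvalue $t$ is at most $Ct^{2s}\min\{1, (t/\lambda)^{2(m-s)}\}$.
So $\tau_\lambda$ is a continuous seminorm and $\tau_\lambda(u) \to 0$ as $\lambda \to \infty$.
Given a small $\tau > 0$, fix $\lambda$ with $\lambda^{s-m} < \tau$ and $\tau_\lambda(u) < \tau$.
We work on the neighbourhood of $u$ in $H^s(M,N)$ where $\tau_\lambda(u') < \tau$ and $\|u' - u\|_{(\lambda)} < \tau$.

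First we show that each $w_j$ is uniformly near $N$.
Applying Lemma~\ref{lem:norms}(a) to the dyadic pieces of $w_j$, starting from frequency $1$, gives $\|dw_j\|_\infty \le C\mu_j$.
If $\dist(w_j,N) \ge t$ at some point, with $t \le 1$, then $|u' - w_j| \ge t/2$ almost everywhere on a ball of radius $t/(C\mu_j)$.
Since $2s = d$, this gives $t^{d+2} \le C\tau^2$.

So for small $\tau$ we have $|w_j|_{\mu_j} \le C$, and $x_j = \pi(w_j)$ takes values in $N$.
Let $v = \pi(S_0u)$.
This is smooth, and $(v,\lambda)$ is adapted because $\lambda^{s-m}\|v\|_{H^m} \le C\tau$ by \eqref{eq:moser}.
Put $x_{-1} = v$ and $y_j = x_j - x_{j-1}$.
By Lemma~\ref{lem:norms}(c), $\|y_0\|_{\mu_0} \le C\tau$ and
\[
 \|y_j\|_{\mu_j} \le C\|(Du')_j\|_{\mu_j} \le C\mu_j^s\|u' - w_{j-1}\|_{L^2} \qquad (j \ge 1).
\]
Hence $\|y\|_{2,\lambda} \le C\tau$.

Now define recursively
\[
 a_j = L\big(v, U_{j-1}^{-1}x_j\big), \qquad U_j = U_{j-1}e^{a_j},
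\]
so that $U_j v = x_j$ and $U_{j-1}^{-1}x_j - v = U_{j-1}^{-1}y_j$.
Suppose that $(a_0,\dotsc,a_{j-1},0,\dotsc)$ has $\ell^2$ norm at most $1$.
Then $|U_{j-1}|_{\mu_j} \le C$ by Lemma~\ref{lem:prod}, and so $\|a_j\|_{\mu_j} \le C\|y_j\|_{\mu_j}$.
For small $\tau$ this closes an induction on $j$ and gives $\|a\|_{2,\lambda} \le C\tau$.
We have $Qa = 0$ and $\Pi_v(a) = u'$.
Put $\sigma(u') = a$.
This is continuous by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, except for part (3)]
Our charts are the maps $\Exp_{v,\lambda}$ on the balls $B_{v,\lambda}$.
They are continuous by Lemma~\ref{lem:prod} and injective by Lemma~\ref{lem:inj}.
By Lemma~\ref{lem:section}, Proposition~\ref{prop:slice}, and \eqref{eq:gauge}, every $u$ is of the form $\Exp_{v,\lambda}(f)$, with $\|f\|_{(\lambda)}$ as small as we wish.

Suppose that $u = \Exp_{v,\lambda}(f^0)$ with $f^0 \in B_{v,\lambda}$.
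Choose a local section $\sigma$ near $u$ with values in some $\cA_{v'}^\circ$, and let $T$ be given by Lemma~\ref{lem:transfer} at $\sigma(u)$.
Then $T \circ \sigma$ is a continuous right inverse to $\Exp_{v,\lambda}$ near $u$.
So each chart is a homeomorphism onto an open set.
Lemma~\ref{lem:transfer} now says that each $\Pi_{v'}$ is analytic on $\cA_{v'}^\circ$ when read in any chart.
A chart is the composite of such a map with a bounded linear map, so the transition maps are analytic.

For (1), the standard chart of $C^\infty(M,N)$ at $v$ is $\xi \mapsto e^\xi v = \Pi_v(\xi,0,0,\dotsc)$, where $\xi \in H_v$ is smooth and small.
So the inclusion is smooth.
Read in $\Exp_{v,\lambda}$, its derivative at $0$ is $\xi \mapsto \xi$, by \eqref{eq:inverse}.

For (2), it is enough to see that the structure does not depend on the metric on $M$.
The spaces $\cA_v$ and the maps $\Pi_v$ do not.
Every point is $\Exp_{v,\lambda}(f)$ for one metric with $\|PDf\|_\infty$ arbitrarily small.
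Near such an $f$, this chart is an analytic map for the structure defined by any other given metric.
\end{proof}

\section{The Group Case}
\label{sec:group}

We now take $N = G$, and complete the proofs of Theorems~\ref{th:main} and~\ref{th:orbit}.
Here $Q = 0$ and $\cA_v = \ell^2(\g)$.

\subsection{Translations}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Let $a, b \in \ell^2(\g)$ have $\|a\|_\infty, \|b\|_\infty < \rho/16$, as is the case in charts.
Put $h = U(\Ad_v b)$.
Then $U_j(a)\,v\,U_j(b)\,v' = U_j(a)h_j\,vv'$ and
\[
 h_{j-1}^{-1}e^{a_j}h_j = \exp\big(\Ad_{h_{j-1}}^{-1}a_j\big)\exp(\Ad_v b_j).
\]
Therefore
\[
 \Pi_v(a)\,\Pi_{v'}(b) = \Pi_{vv'}\Big( \big(\Ad_{h^-}^{-1}a\big) * \Ad_v b \Big).
\]
For fixed $b$ the right-hand side is analytic in $a$, since $h \in \cB$.
It is jointly continuous by dominated convergence.
Inversion is the restriction of a linear map, so $\cG$ is a topological group.
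\end{proof}

\subsection{The Cocycle}

The map $\kappa$ satisfies
\begin{equation}
\label{eq:cocycle}
 \kappa(uw) = w^{-1}\kappa(u)w + \kappa(w).
\end{equation}
Write $\partial f = df$ when $d \ge 2$ and $\partial f = [p_+,f]$ when $d = 1$, so that $\partial u = u\kappa(u)$.
In the second case we take $M$ to be the unit circle, and $\|\partial f\|_\cH^2 = \sum_n |n| \operatorname{tr}(\hat f_n^*\hat f_n)$.
In both cases $\|\partial f\|_\cH$ is comparable to $\|f - \bar f\|_{H^s}$, where $\bar f$ is the mean of $f$.

\begin{proposition}
\label{prop:kappa}
The map $a \mapsto \kappa(U_\infty(a))$ is analytic near $0$ in $\ell^2(\g)$.
Its derivative at $0$ is $a \mapsto \partial\Sigma a$.
\end{proposition}

For both halves of the proof we take $\lambda = 1$, let $a$ be complex with $\|a\| = \|a\|_{2,1}$ small, and put $\epsilon_j = \|a_j\|_{\mu_j}$.

\begin{proof}[Proof for $d \ge 2$]
It is enough to evaluate $\kappa$ on each of finitely many smooth vector fields $X$ which span $TM$.
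Let $\omega_j = U_j^{-1}XU_j$.
Then $\omega_j = \omega_{j-1} + Xa_j + r_j$, where
\[
 r_j = \big(\Ad_{e^{-a_j}} - 1\big)\omega_{j-1} + \int_0^1 \big(\Ad_{e^{-ta_j}} - 1\big)Xa_j\,dt .
\]
Let primes denote the norms of Lemma~\ref{lem:norms} with $m-1$ in place of $m$.
As $m - 1 > s$, that lemma holds for them, apart from the bound on $\|dw\|_\infty$.
We have $\|a_j\|'_{\mu_j} \le C\epsilon_j$ and $\|Xa_j\|'_{\mu_j} \le C\mu_j\epsilon_j$.
With $\beta_j = \mu_j^{-1}|\omega_j|'_{\mu_j}$ it follows that
\[
 \|r_j\|'_{\mu_j} \le C\mu_j\epsilon_j(\beta_{j-1} + \epsilon_j), \qquad
 \beta_j \le \big(\tfrac12 + C\epsilon_j\big)\beta_{j-1} + C\epsilon_j .
\]
The second inequality gives $\sum\beta_j^2 \le C\|a\|^2$.
Since $s - 1 \ge 0$, the first then gives
\[
 \sum_j \|r_j\|_{H^{s-1}} \le C\sum_j \mu_j^{-1}\|r_j\|'_{\mu_j} \le C\|a\|^2 .
\]
So the $\omega_j$ are uniformly bounded holomorphic functions of $a$ with values in $H^{s-1}$, and they converge pointwise to $X\Sigma a + O(\|a\|^2)$.
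The limit is therefore holomorphic.
For real $a$ it is $U_\infty^{-1}XU_\infty$, because $U_j \to U_\infty$ in $H^1$.
\end{proof}

\begin{proof}[Proof for $d = 1$]
Suppose first that $a$ has finitely many non-zero terms, and let $V = U_\infty(a)$.
The operator $\kappa(V)$ has kernel
\[
 K(z,\zeta) = \frac{V(z)^{-1}V(\zeta) - 1}{1 - z\bar\zeta}.
\]
We shall show that $\|K\|_{L^2} \le C\|a\|$.
At each distance $|z - \zeta|$ we estimate the finer and the coarser factors of $V$ separately.

For the finer factors, let $A_j = \sum_{i \ge j}|a_i|$, a function on the circle.
Interpolating between $L^2$ and $L^\infty$ gives $\|a_i\|_{L^q} \le C2^{-i/q}\epsilon_i$ for all $q \ge 2$.
By Young's inequality the sequence $2^{j/q}\|A_j\|_{L^q}$ has square sum at most $(Cq\|a\|)^2$.
Taking $q = 2n$, the sequence $2^{j/2}\|A_j^n\|_{L^2}$ has square sum at most $(Cn\|a\|)^{2n}$.
As $\|a\|$ is small, we can sum the exponential series to get
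\begin{equation}
\label{eq:tail}
 \sum_j 2^j\|e^{2A_j} - 1\|_{L^2}^2 \le C\|a\|^2 .
\end{equation}

For the coarser factors, let $\omega_j = U_j^{-1}\dot U_j$ and $\beta_j = 2^{-j/2}\|\omega_j\|_{L^2}$.
We have
\[
 \|\omega_j\|_{L^2} \le e^{C\epsilon_j}\big(\|\omega_{j-1}\|_{L^2} + C2^{j/2}\epsilon_j\big).
\]
Thus $\beta_j \le \frac34\beta_{j-1} + C\epsilon_j$, and $\sum\beta_j^2 \le C\|a\|^2$.

Let $Z_j$, for $j \ge 0$, be the set where $2^{-j} < |z - \zeta| \le 2^{1-j}$.
On it let $I(z,\zeta)$ be the integral of $|\omega_{j-1}|$ over the shorter arc from $z$ to $\zeta$.
By the Cauchy--Schwarz inequality, $I \le C\beta_{j-1} \le 1$ and $\iint_{Z_j}I^2 \le C2^{-2j}\beta_{j-1}^2$.
Gronwall's inequality gives $|U_{j-1}(z)^{-1}U_{j-1}(\zeta) - 1| \le e^I - 1$.
Also $V = U_{j-1}W$, with $|W^{\pm1} - 1| \le e^{A_j} - 1$.
Hence
\[
 |V(z)^{-1}V(\zeta) - 1| \le e^{A_j(z) + I + A_j(\zeta)} - 1
 \le C\big( I + (e^{2A_j(z)} - 1) + (e^{2A_j(\zeta)} - 1) \big),
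\]
and so
\[
 \iint_{Z_j}|K|^2 \le C\beta_{j-1}^2 + C2^j\|e^{2A_j} - 1\|_{L^2}^2 .
\]
Summing over $j$ and using \eqref{eq:tail} proves the bound.

The holomorphic maps $a \mapsto \kappa(U_j(a))$ are thus uniformly bounded on a ball, and so uniformly Lipschitz on a smaller one.
They converge on the dense set of finite sequences, hence on all of the smaller ball, to a holomorphic limit.
For real $a$ the limit is $\kappa(U_\infty(a))$, since a subsequence of the $U_j$ converges almost everywhere.
The derivative at $0$ can be read off on finite sequences.
\end{proof}

\subsection{The Orbit}

\begin{proof}[Proof of Theorem~\ref{th:orbit}]
We first note that multiplication on either side by $u^{\pm1} \in \cG$ is bounded for the norm of $\cH$, with bound $C(1 + \|\partial u\|_\cH)^\theta$ for some $\theta < 1$.
For $d \le 2$ it is an isometry.
For $d \ge 3$, the fractional Leibniz rule and the Sobolev embeddings give the standard estimate
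\[
 \|uA\|_{H^t} \le C\big(\|u\|_\infty + \|u\|_{H^s}\big)\|A\|_{H^t} \qquad (0 \le t < s).
\]
We interpolate between some $t \in (s-1,s)$ and $L^2$, where the bound is $1$.
As $\partial u = u\kappa(u)$, it follows that on any set where $\kappa(u)$ is bounded these multiplications are uniformly bounded and
\begin{equation}
\label{eq:coercive}
 \|u - \bar u\|_{H^s} \le C\|\kappa(u)\|_\cH .
\end{equation}
By \eqref{eq:cocycle}, $\kappa(uw^{-1}) = w(\kappa(u) - \kappa(w))w^{-1}$.
So the fibres of $\kappa$ are the cosets $Gu$.

Let $\Exp$ be a chart centred at the constant map $1$, and let $H_0 \subset H^s(M,\g)$ consist of the functions with mean zero.
By Proposition~\ref{prop:kappa}, $\kappa \circ \Exp$ is analytic near $0$ with derivative $\partial$.
This maps $H_0$ isomorphically onto a closed subspace of $\cH$.
So $\kappa \circ \Exp$ embeds a neighbourhood of $0$ in $H_0$ as an analytic submanifold $Y$ of $\cH$.
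The map
\[
 \g \times H_0 \to \cG, \qquad (X,f) \mapsto e^X\Exp(f) = \Pi_1\big((X,0,0,\dotsc) * Df\big),
\]
is analytic near the origin.
Its derivative there is $X + f$, by \eqref{eq:inverse}, so it is a local diffeomorphism.
Hence $\kappa$ is a submersion from a neighbourhood of $1$ onto a neighbourhood of $0$ in $Y$.

If $\kappa(u)$ is small then, by \eqref{eq:coercive}, $u$ is close in $H^s$ to $\bar u$.
This constant must be close to some $g \in G$.
So $g^{-1}u$ is close to $1$, and $\kappa(u) = \kappa(g^{-1}u)$ lies in $Y$.
Thus $\cO$ coincides with $Y$ near $0$.

The maps $A \mapsto w^{-1}Aw + \kappa(w)$ are bounded affine automorphisms of $\cH$ which act transitively on $\cO$.
Under $\kappa$ they correspond to the right translations, which are analytic.
Therefore $\cO$ is a submanifold, and $\kappa$ is an analytic submersion, at every point.

It remains to show that $\cO$ is closed.
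Being a submanifold, it meets some closed ball about $0$ in a closed set.
Suppose that $\kappa(u_n)$ converges.
The multiplications by $u_n^{\pm1}$ are uniformly bounded.
So, for one large $l$, the points $\kappa(u_nu_l^{-1}) = u_l(\kappa(u_n) - \kappa(u_l))u_l^{-1}$ lie in this ball for all $n \ge l$.
Their limit is in $\cO$, and translating by $u_l$ shows that $\lim\kappa(u_n)$ is too.
\end{proof}

\section{Loops and Surfaces}
\label{sec:low}

\subsection{The Completions}

\begin{proof}[Proof of Corollary~\ref{cor:kahler}]
Give $\cO$ the metric induced from $\cH$.
It is complete because $\cO$ is a closed submanifold of a Hilbert space, and homogeneous because the affine action is isometric.
The speed of a path $u_t$ of regular maps is $\|\partial(\dot u_tu_t^{-1})\|_\cH$.
So this is the usual invariant metric on $G \backslash C^\infty(M,G)$.

The smooth maps are dense, since the partial products $U_j(Df)v$ in a chart are smooth.
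We must show that the distance between two of them is not shortened by allowing paths in $\cO$.
It is enough to produce competing paths in $H^m(M,G)$, because these can be smoothed with a small change in length.

Cut a piecewise $C^1$ path in $\cO$ into finitely many pieces of the form $t \mapsto \kappa(\Pi_v(a(t)))$, with $a$ a $C^1$ path in $\cA_v^\circ$.
Using $g\Pi_v(a) = \Pi_{gv}(\Ad_ga)$ for $g \in G$, we may assume that their ends match in $\cG$.
Replace each piece by $t \mapsto U_j(a(t))v$.
The truncations of $a$ converge to $a$ in $C^1$ and $\kappa \circ \Pi_v$ is analytic, so the lengths converge as $j \to \infty$.

At each junction there is now a gap between $x_j$ and $x_j'$, where $x, x' \in \cB$ are $G$-valued resolutions of the same map.
The same is true at the two ends, where one of the resolutions is a constant sequence.
By \eqref{eq:two}, $c_j = \log(x_j^{-1}x_j')$ is defined for large $j$ and $\|c_j\|_{\mu_j} \to 0$.
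The path $t \mapsto x_je^{tc_j}$ closes the gap, and its length is
\[
 \|\partial(\Ad_{x_j}c_j)\|_\cH \le C\|c_j\|_{\mu_j} \to 0 .
\]
This proves the statement about completions.

Now let $d = 1$.
The restricted Grassmannian is the set of orthogonal projections $p$ with $p - p_+ \in \cH$.
We use the following facts from \cite[Ch.~7]{PS}.
It is a complex manifold, and the Hilbert--Schmidt metric on it is K\"ahler.
Unitary operators which commute with $p_+$ modulo Hilbert--Schmidt operators act on it holomorphically.
Its tangent space at $p_+$ is identified with the complex space of Hilbert--Schmidt maps $H_+ \to H_+^\perp$ by $A \mapsto (1 - p_+)Ap_+$.

The Grassmannian contains $p_+ + \cO$, whose tangent space at $p_+$ corresponds to the operators $(1 - p_+)fp_+$ with $f \in H^{1/2}(S^1,\g)$.
Such an operator depends only on $\sum_{n<0}\hat f_nz^n$, and does so complex linearly.
This sum is an arbitrary $H^{1/2}$ function with negative frequencies and values in $\g \otimes \C$.
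So the tangent space at $p_+$ is complex, and by homogeneity so are all the others.
A submanifold with complex tangent spaces is locally the graph of a map with complex linear derivative.
It is therefore a complex submanifold, and the induced metric is K\"ahler.
\end{proof}

\subsection{The Dirichlet Energy}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
In a chart write $u = Vv$, with $V = U_\infty(a)$ and $a = PDf$.
Then $du = V(\kappa(V)v + dv)$.
Since $G$ acts on $N$ by isometries,
\[
 E(u) = \frac12\int_M |\kappa(V)v + dv|^2,
\]
where the norm is that of $T^*M \otimes v^*TN$.
This is a continuous quadratic polynomial in $\kappa(V) \in L^2$.
The map $a \mapsto V$ is the analytic map $\Pi_1$ into $\cG$, and $\kappa$ is analytic by Theorem~\ref{th:orbit}.
So $E$ is analytic.

For $\xi \in C^\infty(M,\g)$ the curve $t \mapsto e^{t\xi}u = \Pi_v((t\xi,0,0,\dotsc) * a)$ is analytic near $t = 0$.
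The derivative of $E$ along it is $\int_M\langle(d\xi)u, du\rangle$.
At a critical point this vanishes for smooth $\xi$, and so by continuity for all $\xi \in H^1$.
It is the first variation of the energy in the direction $\xi u$, and every bounded $H^1$ vector field along $u$ has this form with $\xi \in H^1 \cap L^\infty$.
Hence $u$ is weakly harmonic.
By H\'elein's theorem \cite{He}, a weakly harmonic map from a surface to a closed manifold is smooth.

Conversely, let $v$ be smooth and harmonic.
By Theorem~\ref{th:main}(1) the smooth vector fields along $v$ are dense in the tangent space $H^1(v^*TN)$.
So $v$ is a critical point, and the Hessian there is the continuous extension of the usual index form.
This differs from the $H^1$ inner product by a form which is bounded on $L^2$, hence by a compact operator.
\end{proof}

\end{document}
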